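\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nd}{Nbhd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sec}{\mathfrak{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\quad}

\title{Quasiflats with holes, seen from a point at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the quasiflats with holes theorem of Eskin--Farb
and Wortman. This theorem contains the Kleiner--Leeb theorem that a quasiflat
of maximal dimension in a product of symmetric spaces and Euclidean buildings
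stays near boundedly many flats.

The proof pushes the quasiflat toward a single regular point at infinity. It
combines one contraction estimate with a count of balls and Brouwer's fixed
point theorem. It needs no asymptotic cones, homology of subsets, currents or
limit sets.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This note is about the following theorem and its extension to maps that are
defined on only part of a Euclidean space.

\begin{thm}[Kleiner--Leeb]\label{KL}
Let $X$ be a product of symmetric spaces and Euclidean buildings, of rank $n$.
The image of any $(\kappa,C)$ quasi-isometric embedding $\E^n\to X$ lies within
distance $N(\kappa,C,X)$ of a union of $M(\kappa,X)$ flats.
\end{thm}

Kleiner and Leeb proved this by studying the topology of asymptotic cones
\cite{KL}. For symmetric spaces, Eskin and Farb gave a proof by coarse topology
which allows holes in the domain \cite{EF}, and Wortman extended their method to
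products with buildings \cite{W1}. The holes are needed in the proofs of
quasi-isometric rigidity for non-cocompact lattices \cite{E,W2}.

\head{Quasiflats with holes}
A map $\varphi$ of metric spaces is a $(\kappa,C)$ \emph{quasi-isometric
embedding}, where $\kappa\ge1$ and $C\ge0$, if
\[
\kappa^{-1}d(x,y)-C\le d(\varphi(x),\varphi(y))\le \kappa\, d(x,y)+C
\]
for all $x,y$. Given $\Omega\subseteq\E^m$ and $\e,\rho\ge0$, write
$\Omega_{(\e,\rho)}$ for the set of $x\in\Omega$ such that the ball
$B_y(\e|y-x|)$ meets $\Omega$ whenever $y\notin B_x(\rho)$. We will only use that
\begin{equation}\label{holes}
d(y,\Omega)\le\e|y-x|+\rho
\qquad\text{for all } x\in\Omega_{(\e,\rho)} \text{ and } y\in\E^m .
\end{equation}
Our purpose is to give a simpler proof of the main theorem of \cite{W1}.
Theorem~\ref{KL} is the case $\Omega=\E^n$.

\begin{thm}[Quasiflats with holes]\label{main}
Let $X$ be a product of symmetric spaces and Euclidean buildings. There are
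constants $\e_0=\e_0(\kappa,X)>0$, $M=M(\kappa,X)$ and $N=N(\kappa,C,\rho,X)$
with the following property. If $m\ge\rank(X)$, $\Omega\subseteq\E^m$,
$\e<\e_0$, and $\varphi\colon\Omega\to X$ is a $(\kappa,C)$ quasi-isometric
embedding, then
\[
\varphi(\Omega_{(\e,\rho)})\subseteq\nd_N(F_1\cup\dots\cup F_M)
\]
for some flats $F_1,\dots,F_M\subseteq X$.
\end{thm}

With $n=\rank(X)$, the proof gives $\e_0=1/(10\kappa^2\sqrt n)$, a bound for $M$
of order $\kappa^{2n-2}$, and a bound for $N$ that is linear in $1+C+\rho$.

\head{Outline}
A quasigeodesic in the upper half-plane lies near two vertical lines. To see
this, take two points far out on its two ends and draw the vertical rays up from
them. Any given point of the quasigeodesic is near one of these rays, and we can
pass to a limit. We follow the same plan in higher rank, with a large sphere in
place of the two points.

In Section~\ref{sec2} we fix a regular point $\xi$ at infinity, and show that
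flowing toward $\xi$ presses bounded sets onto flats exponentially fast. This is
the only section that uses the structure of symmetric spaces and buildings.

In Section~\ref{sec3} we show that every sphere around $x\in\Omega_{(\e,\rho)}$
has a point whose image, as it flows toward $\xi$, passes near $\varphi(x)$. The
reason is that the flowing quasiflat sweeps out $(n+1)$--dimensional volume
$O(r^n)$ in the $r$--ball around $\varphi(x)$. If the image of the sphere missed
that ball, the volume would have to be of order $r^{n+1}$.

In Section~\ref{sec4} we cover a large sphere by $M$ caps of small angular size.
Each cap has been pressed onto a single flat by the time it passes $\varphi(x)$.
The $M$ flats do not depend on $x$, and the theorem follows in the limit.

\head{Bibliographic note}
There are two later approaches to quasiflats in these spaces, both without holes.
Huang \cite{H}, building on Bestvina--Kleiner--Sageev \cite{BKS}, gave a short
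proof for Euclidean buildings. It uses supports of top-dimensional homology
classes, and relies on the dimension of the space being equal to its rank.
Kleiner and Lang \cite{KLa} treat proper CAT(0) spaces of asymptotic rank $n$ by
means of metric currents and a sub-Euclidean isoperimetric inequality.

Several ideas below come from earlier work. Playing an upper bound for filling
volume in a ball against a lower bound of order $r^{n+1}$ is the strategy behind
the slim simplices theorem and the Morse lemma of \cite{KLa}. Volume arguments
for quasiflats appear already in Lang--Schroeder \cite{LS2}. Contraction of
volume along a regular direction is the known source of linear filling
inequalities above the rank; see Leuzinger \cite{Le}. The linear bound on the
time that a regular ray takes to enter an apartment is in \cite{KL}.
Proposition~\ref{ray} plays the role that geodesic extension in support sets
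plays in \cite{BKS,H}, and the caps correspond to the packing arguments of
\cite{EF,W1}. What we add is the observation that the flow toward one fixed point
$\xi$ yields both an elementary volume bound and the flats themselves. No result
on quasiflats or on filling is assumed.

\head{Definitions and conventions}
Euclidean buildings are polysimplicial, and carry their complete system of
apartments. They need not be thick or locally finite. As in \cite{W1}, Euclidean
space counts as a building, and the non-discrete buildings of \cite{KL} are not
included. Projecting away a compact factor of $X$ changes $C$ and $N$ by at most
its diameter, so we assume there is none. Then $X$ is a finite product of
symmetric spaces of noncompact type and irreducible simplicial Euclidean
buildings, and it is a complete CAT(0) space. We put $n=\rank(X)$ and ignore the
trivial case $n=0$. A \emph{flat} is an isometrically embedded copy of $\E^n$.

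\head{Notation}
Balls $B_p(r)$ and neighborhoods $\nd_r(Y)$ are closed. We write $|\cdot|$ for
the Euclidean norm and $\|\cdot\|$ for the maximum norm. The spaces $\R^n$ and
$\R^{n+1}$ carry the maximum norm, and $\vol$ is Lebesgue outer measure on
$\R^{n+1}$.

\section{Flowing toward a regular point}\label{sec2}

Given a point $\xi$ at infinity of $X$, let $t\mapsto\phi_t(p)$ be the unit speed
ray from $p$ to $\xi$. The distance between two such rays is convex and bounded,
hence nonincreasing. Thus
\begin{equation}\label{flow}
d(p,\phi_t(p))=t \qquad\text{and}\qquad
d(\phi_s(p),\phi_t(q))\le d(p,q)+|s-t| .
\end{equation}

\begin{lem}\label{contract}
There are a point $\xi$ at infinity, a family $\F$ of flats covering $X$, and a
constant $A\ge1$, for which the following hold.
\begin{itemize}
\item[(i)] For all $F\in\F$, $p\in X$ and $t\ge0$,
\[
d(\phi_t(p),F)\le A\exp\big(A\,d(p,F)-t/A\big).
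\]
\item[(ii)] Let $F_1,F_2,\ldots\in\F$ and $r\ge0$, and let $Y$ be the set of
points $p$ with $d(p,F_j)\le r$ for all large $j$. Then $Y\subseteq\nd_{Ar}(F)$
for some flat $F$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose the lemma holds, with constant $A$, for each of the $k$ factors of $X$.
Take products of flats, and run each of the $k$ flows at speed $1/\sqrt k$. This
gives the lemma for $X$ with constant $kA$. So there are two cases to consider.

\head{Symmetric spaces}
The Iwasawa decomposition \cite[Chapter VI]{He} identifies $X$ with a solvable
group $U\exp(\mathfrak a)$ carrying a left invariant metric. The Lie algebra of
$U$ is the sum of the positive root spaces $\mathfrak g_\alpha$, which are
orthogonal to each other and to $\mathfrak a$. Write $(\nu,H)$ for $\nu\exp(H)$.
The velocity of a curve $(\nu(s),H(s))$, translated back to the identity, is
$\dot H+\Ad(\exp(-H))(\nu^{-1}\dot\nu)$. Its squared length is therefore
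\begin{equation}\label{metric}
|\dot H|^2+\sum_{\alpha>0}e^{-2\alpha(H)}\,|(\nu^{-1}\dot\nu)_\alpha|^2 .
\end{equation}
Let $\F$ consist of the flats $\{\nu\}\times\mathfrak a$. Choose a unit vector
$H_0\in\mathfrak a$ and constants $\lambda,\Lambda>0$ such that
$\alpha(H_0)\ge\lambda$ and $|\alpha|\le\Lambda$ for all positive roots $\alpha$.
By \eqref{metric} the rays $\phi_t(\nu,H)=(\nu,H+tH_0)$ are mutually asymptotic.
Let $\xi$ be their endpoint.

Let $(\nu(s),H(s))$, $0\le s\le\ell$, be a shortest unit speed path from $F$ to
$p$. Then $|H(s)-H(\ell)|\le\ell$ for all $s$. The path
$(\nu(s),H(\ell)+tH_0)$ joins $F$ to $\phi_t(p)$, and by \eqref{metric} its speed
is at most $e^{\Lambda\ell-\lambda t}$. Hence
\[
d(\phi_t(p),F)\le\ell e^{\Lambda\ell-\lambda t}\le e^{(\Lambda+1)\ell-\lambda t},
\]
which proves (i). For (ii), we may assume $Y\neq\emptyset$. By the
Arzel\`a--Ascoli theorem a subsequence of the $F_j$ converges to a flat $F$, and
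then $Y\subseteq\nd_r(F)$.

\head{Buildings}
Fix a sector $\Sec$ in an apartment $E$, and let $\F$ consist of the apartments
that contain a subsector of $\Sec$. We use three standard facts
\cite[Theorem 11.63, Section 11.7 and Theorem 11.53]{AB}.
\begin{itemize}
\item[(a)] The members of $\F$ cover $X$.
\item[(b)] There is a retraction $X\to E$ whose restriction to each member of
$\F$ is an isometry onto $E$ that takes walls to walls.
\item[(c)] A convex subset of $X$ that is isometric to a subset of $\E^n$ lies in
an apartment.
\end{itemize}
Let $\xi$ be the endpoint of a ray from the tip of $\Sec$ through its interior.
This ray makes an angle of at least some $\theta>0$ with every wall of $E$. Given
$p\in X$, choose $F'\in\F$ containing $p$. The ray $\phi_t(p)$ runs in $F'$, and
by (b) it makes an angle of at least $\theta$ with every wall of $F'$. It
eventually enters every subsector of $\Sec$.

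So for $F\in\F$, the convex function $h(t)=d(\phi_t(p),F)$ vanishes from some
first time $t_0$ onward. Suppose $t_0>0$. The walls of $F'$ are locally finite,
so for small $\tau>0$ the point $\phi_{t_0-\tau}(p)$ is at distance at least
$\tau\sin\theta$ from all of them. Thus it lies in an open chamber, at distance
at least $\tau\sin\theta$ from the boundary of that chamber. The open chamber
misses $F$, because $F$ is a subcomplex that does not contain this point. Hence
$h(t_0-\tau)\ge\tau\sin\theta$. By convexity, $h$ has slope at most $-\sin\theta$
on $[0,t_0]$. With $A=1/\sin\theta$ we conclude that
\begin{equation}\label{enter}
d(\phi_t(p),F)\le\max\{0,\;d(p,F)-t/A\},
\end{equation}
which implies (i).

For (ii), consider $Q=\bigcup_k\bigcap_{j\ge k}F_j$. It is an increasing union of
convex sets, and by (b) it embeds isometrically in $E$. By (c) it lies in an
apartment $F$. If $p\in Y$, then $\phi_{Ar}(p)\in Q$ by \eqref{enter}, and so
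$d(p,F)\le Ar$.
\end{proof}

From now on $\xi$, $\F$ and $A$ are fixed.

\section{Rays from large spheres}\label{sec3}

\head{Maps with an approximate inverse}
Throughout this section $L,D\ge1$, and $f\colon\R^n\to X$ and
$g\colon X\to\R^n$ are $L$--Lipschitz maps such that
\begin{equation}\label{inverse}
g(f(0))=0\qquad\text{and}\qquad
\|g(f(u))-u\|\le\tfrac12\|u\|+D\quad\text{for all }u\in\R^n .
\end{equation}
The term $\frac12\|u\|$ is what will absorb the holes. Put $o=f(0)$. Since
$\|g(f(u))\|\le L\,d(f(u),o)$, we have
\begin{equation}\label{proper}
\|u\|\le 2L\,d(f(u),o)+2D .
\end{equation}

\head{The swept volume is small}
Let $W_r$ be the set of points $\phi_t(f(u))$, with $u\in\R^n$ and $t\ge0$, that
lie in $B_o(r)$. We measure it through the $L$--Lipschitz map
\[
G\colon X\to\R^{n+1},\qquad G(p)=\big(g(p),\,d(p,o)\big).
\]

\begin{lem}\label{volume}
There is a constant $c=c(L,X)>0$ such that $\vol G(W_r)\le c\,r^n$ for all
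$r\ge D$.
\end{lem}

\begin{proof}
The implied constants in this proof depend only on $L$ and $X$. For $z\in\Z^n$
and an integer $k\ge0$, let
\[
P_{z,k}=\{\,\phi_t(f(u)) \mid \|u-z\|\le1,\ k\le t\le k+1\,\}.
\]
By \eqref{flow} this set has diameter at most $2L+1$. Choose $F\in\F$ containing
$f(z)$, and put $\eta=e^{-k/A}$. By Lemma~\ref{contract}(i), every point of
$P_{z,k}$ is within $Ae^{AL}\eta$ of $F$. So $P_{z,k}$ lies within $O(\eta)$ of a
subset of $F\cong\E^n$ of diameter $O(1)$, and can be covered by $O(\eta^{-n})$
balls of radius $O(\eta)$. Therefore
\[
\vol G(P_{z,k})=O(\eta^{-n}\eta^{n+1})=O(e^{-k/A}).
\]

If $P_{z,k}$ meets $B_o(r)$, then $d(f(u),o)\le r+k+1$ for some $u$ with
$\|u-z\|\le1$. By \eqref{proper}, and because $r\ge D\ge1$, this forces
$\|z\|=O(r+k)$. For each $k$ there are $O((r+k)^n)$ such $z$. Hence
\[
\vol G(W_r)=O\Big(\sum_{k\ge0}(r+k)^ne^{-k/A}\Big)=O(r^n).\qedhere
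\]
\end{proof}

\head{Some ray comes back}
We use Brouwer's theorem in the form due to Poincar\'e and Miranda. Let $\Psi$ be
a continuous map from a box $\prod_i[a_i,b_i]\subseteq\R^{n+1}$ to $\R^{n+1}$.
Suppose that for each $i$ we have $\Psi_i\le a_i'$ on the face $x_i=a_i$ and
$\Psi_i\ge b_i'$ on the face $x_i=b_i$, where $a_i'\le b_i'$. Then the image of
$\Psi$ contains every $y\in\prod_i[a_i',b_i']$. (To solve $\Psi(x)=y$, take a
fixed point of the map that sends $x$ to the point of the box nearest to
$x+y-\Psi(x)$ in the Euclidean norm.)

\begin{prop}\label{ray}
Let $r=8LD+2c(4L)^n$. For every $R>0$ there are $u\in\R^n$ and $t\ge0$ with
$\|u\|=R$ and $d(\phi_t(f(u)),o)\le r$.
\end{prop}

\begin{proof}
Suppose this fails for some $R$. Taking $t=0$ shows that $LR>r$. So the number
$a=r/(2L)$ satisfies $4D\le a<R$.

Let $I=[-1,1]^n$, and consider the set of $(v,t)\in I\times[0,\infty)$ for which
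$\phi_t(f(Rv))\in B_o(r)$. On this set $t\le r+LR$, so it is compact. By
assumption $\|v\|<1$ on it. We can therefore choose $T>0$ so that
$t<T(1-\|v\|)$ on it. Define a continuous map $\Gamma\colon I\times[a,R]\to X$ by
\[
\Gamma(v,s)=\phi_{\tau}(f(sv)),\qquad\text{where }
\tau=T(1-\|v\|)\,\frac{s-a}{R-a}.
\]
We examine $G\circ\Gamma$ on the faces of the box $I\times[a,R]$.
\begin{itemize}
\item If $v_i=\pm1$, then $\Gamma=f(sv)$ and $\|sv\|=s$. By \eqref{inverse},
$\pm g_i(\Gamma)\ge s/2-D\ge a/4$.
\item If $s=a$, then $\Gamma=f(av)$, so $d(\Gamma,o)\le La=r/2$.
\item If $s=R$, then $d(\Gamma,o)>r$ by the choice of $T$.
\end{itemize}
Hence the image of $G\circ\Gamma$ contains $[-a/4,a/4]^n\times[r/2,r]$. A point
$\Gamma(v,s)$ that $G$ sends into this box lies in $B_o(r)$, and so in $W_r$. Now
Lemma~\ref{volume} gives
\[
\Big(\frac{r}{4L}\Big)^n\,\frac r2\le\vol G(W_r)\le c\,r^n .
\]
That is, $r\le2c(4L)^n$, which is a contradiction.
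\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

We need two general extension theorems, both of which preserve the Lipschitz
constant. A Lipschitz map from a subset of $\E^m$ to a complete CAT(0) space
extends to all of $\E^m$; this is Kirszbraun's theorem in the form proved by Lang
and Schroeder \cite[Theorem A]{LS1} (see also \cite{AKP}). A real valued
$\lambda$--Lipschitz function $h$ on a subset of any metric space extends to the
whole space, by McShane's formula $p\mapsto\inf_q\big(h(q)+\lambda d(p,q)\big)$.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\Omega_{(\e,\rho)}\ne\emptyset$. Put
\[
\e_0=\frac1{10\kappa^2\sqrt n},\qquad \sigma=2\kappa C+1,\qquad
L=2\kappa\sqrt n,\qquad D=5\kappa^2(\rho+2\sigma),
\]
and let $r=r(L,D,X)$ be as in Proposition~\ref{ray}. Since $m\ge n$, we can
identify $\R^n$ with the span of the first $n$ coordinate axes of $\E^m$. Let
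$\pi\colon\E^m\to\R^n$ be the coordinate projection.

\head{Filling the holes}
Let $Z$ be a maximal subset of $\Omega$ whose points are at mutual distances at
least $\sigma$. It is countable, every point of $\Omega$ is within $\sigma$ of
it, and $\varphi|_Z$ is a $2\kappa$--bi-Lipschitz embedding. Extend $\varphi|_Z$
to a $2\kappa$--Lipschitz map $\bar f\colon\E^m\to X$. Extend
$\pi\circ(\varphi|_Z)^{-1}$, one coordinate at a time, to a $2\kappa$--Lipschitz
map $\bar g\colon X\to\R^n$. The maps $\bar g\circ\bar f$ and $\pi$ agree on $Z$,
so for all $y\in\E^m$,
\[
\|\bar g(\bar f(y))-\pi(y)\|\le(4\kappa^2+1)\,d(y,Z)\le5\kappa^2\,d(y,Z).
\]

Let $Z_0$ be the set of points of $Z$ within $\sigma$ of $\Omega_{(\e,\rho)}$.
For $x\in Z_0$ and $u\in\R^n$, inequality \eqref{holes} gives
\[
d(x+u,Z)\le\e|u|+\rho+2\sigma\le\e_0\sqrt n\,\|u\|+\rho+2\sigma .
\]
It follows that for every $x\in Z_0$, the $L$--Lipschitz maps
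\[
f(u)=\bar f(x+u)\qquad\text{and}\qquad g(p)=\bar g(p)-\pi(x)
\]
satisfy \eqref{inverse}, with $o=\varphi(x)$.

\head{Choosing the flats}
Let $\delta=1/(4A^2L^2)$, and choose a $\delta$--dense subset
$\{w_1,\dots,w_M\}$ of the sphere $\{w\in\R^n\mid\|w\|=1\}$. The number $M$
depends only on $\kappa$ and $X$. For $1\le i\le M$ and each integer $j\ge1$,
choose a flat $F_{i,j}\in\F$ containing $\bar f(jw_i)$.

Fix $x\in Z_0$. For each $j$, Proposition~\ref{ray} provides $u\in\R^n$ with
$\|u\|=j$, and $t\ge0$, such that the point $p=\bar f(x+u)$ satisfies
\[
d(\phi_t(p),\varphi(x))\le r .
\]
Choose $i=i(x,j)$ with $\|u-jw_i\|\le\delta j$. Then
\[
d(p,F_{i,j})\le d(p,\bar f(jw_i))\le 2\kappa|x|+L\delta j,
\]
while \eqref{flow} and \eqref{proper} give
\[
t\ge d(p,\varphi(x))-r\ge\frac{j-2D}{2L}-r .
\]
By the choice of $\delta$, we get $A\,d(p,F_{i,j})-t/A\le b-j/(4AL)$, where $b$
does not depend on $j$. Lemma~\ref{contract}(i) now shows that
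$d(\phi_t(p),F_{i,j})\le1$ once $j$ is large. Thus, for each $x\in Z_0$,
\begin{equation}\label{near}
d\big(\varphi(x),F_{i(x,j),j}\big)\le r+1\qquad\text{for all large } j .
\end{equation}

\head{Passing to the limit}
Since $Z_0$ is countable, a diagonal argument gives a sequence
$j_1<j_2<\cdots$ along which $i(x,j)$ is eventually constant for each $x\in Z_0$.
For each $i$, apply Lemma~\ref{contract}(ii) to the sequence
$F_{i,j_1},F_{i,j_2},\ldots$ and the radius $r+1$, and call the resulting flat
$F_i$. By \eqref{near},
\[
\varphi(Z_0)\subseteq\nd_{A(r+1)}(F_1\cup\dots\cup F_M).
\]
Every point of $\Omega_{(\e,\rho)}$ is within $\sigma$ of $Z_0$. So the theorem
holds with $N=A(r+1)+\kappa\sigma+C$.
\end{proof}

\end{document}
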